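\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\proof}{\paragraph{Proof~: }}
\def\Im{{\rm Im\,}}
\def\dist{{\rm dist}}
\def\bar{\overline}

\title{Complex discs and annuli attached to totally real tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract. Every smooth totally real torus in the unit sphere of
$\C^2$, knotted or not, bounds a complex disc or a complex annulus.
We prove this for tori in the boundary of any strictly pseudoconvex
domain in $\C^2$ with polynomially convex closure.

MSC: 32E20, 32V40, 32Q65.

Key words: totally real torus, complex disc, complex annulus,
polynomial hull.
\bigskip

\section{Introduction}

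A closed orientable surface in $\C^2$ is never polynomially convex,
and one would like to account for its hull by complex curves glued to
the surface. Elliptic complex points produce such curves locally, so
the basic global case is that of a totally real torus. Such a torus
may bound no complex disc. Duval and Gayet \cite{DuGa} asked whether it
always bounds a compact Riemann surface, and they proved this for
unknotted tori in the unit sphere. Here we answer the question
(Theorem \ref{main}) for all tori in the sphere, and in a large class
of strictly pseudoconvex boundaries.

Smooth means $C^\infty$, and tori are smooth and embedded. We write
$\D$ for the unit disc, $\HH$ for the upper half-plane, and put
$\D^+=\D\cap\HH$, $\R^*=\R\setminus\{0\}$. Let $\Sigma$ be a closed
disc or a closed annulus. A non-constant smooth map $f:\Sigma\to\C^2$,
holomorphic in the interior, is called a {\it complex disc} or a
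{\it complex annulus} respectively. It is {\it attached} to $T$ if
$f(b\Sigma)\subset T$. If a totally real torus $T$ lies in the boundary
$b\Omega$ of a domain, then the complex tangent lines of $b\Omega$ cut
out a line field on $T$. Its integral curves form the
{\it characteristic foliation}.

We shall prove

\begin{theorem}\label{main}
Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function
on $\C^2$ with regular value $0$, and let $\Omega=\{\rho<0\}$.
Let $T\subset b\Omega$ be a totally real torus.
\begin{itemize}
\item[(i)] There is a complex disc or a complex annulus attached to $T$.
\item[(ii)] If no complex disc is attached to $T$, then the annulus
can be chosen to be an embedding near its boundary. Its two boundary
curves are non-contractible in $T$, transverse to the characteristic
foliation, and isotopic to the closed leaves of this foliation,
if there are any.
\end{itemize}
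\end{theorem}

Every bounded smooth strictly pseudoconvex domain with polynomially
convex closure has such a defining function. Nothing is assumed about
genericity, the topology of $b\Omega$, or the knot type of $T$.
Annuli cannot be omitted from the statement, even in the sphere
\cite{Al2,DuGa}. We use the hypothesis $T\subset b\Omega$ to keep the
curves attached to $T$ away from the parallel copies of $T$.
We do not settle the question for an arbitrary totally real torus
in $\C^2$.

For tori fibered over the circle, the gluing problem is a non-linear
Riemann-Hilbert problem. It was solved by Schnirelman \cite{Sh} and
Forstneri\v c \cite{Fo1}, and for almost complex structures by Sukhov
and Tumanov \cite{SuTu}; a two-sheeted case is treated in \cite{DuLa}.
Gromov \cite{Gr} attached a disc to every Lagrangian torus. For a
totally real torus, Alexander \cite{Al1} obtained a bounded holomorphic
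disc attached except at one boundary point; its area may be infinite.
The closest result to ours is that of Duval and Gayet \cite{DuGa}.
They prove a finer alternative for unknotted tori in the sphere:
either the torus is filled by discs, or its rational hull contains an
annulus or a pair of discs. Their proof unwinds one of the two solid
tori bounded by $T$ and applies the theorem of Bedford and Klingenberg
\cite{BeKl}. Zehmisch \cite{Ze} showed that in our setting an embedded
disc of Maslov index two, if it exists, extends to a filling.

Our proof starts from Alexander's discs for a sequence of tori parallel
to $T$. We bound the intersections between discs attached to different
tori, and deduce that a typical rescaled limit has a boundary without
crossings. The Poincar\'e-Bendixson argument then closes this boundary
up. Several tools come from other work. The use of currents as test
functions goes back to Duval and Sibony \cite{DuSi}. The choice of a
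typical rescaling follows the ideas of Benjamini and Schramm
\cite{BeSc} and of Duval \cite{Du1,Du2}. Boundary intersections are
counted by reflection, as in \cite{IvSh}.

\section{Rescaling and intersections of attached curves}

We fix $\rho$ and $T$ as in Theorem \ref{main}. Choose a real function
$h\in C_0^\infty(\C^2)$ such that $h=0$ and $d\rho\wedge dh\ne0$ at the
points of $T$. We take it so small that
$$
\rho_\pm=\rho\pm h
$$
are strictly plurisubharmonic. Fix a small neighborhood $W$ of $T$ and
a small $s_0>0$. For $0\le s\le s_0$, the sets
$$
T_s=\{Z\in W:\ \rho(Z)=0,\ h(Z)=s\}
$$
form a smooth family of totally real tori, and $T_0=T$. Since $T$ is
totally real, we can also assume that $\kappa_s=\rho^2+(h-s)^2$ is
strictly plurisubharmonic on $\bar W$. The forms
$$
\alpha_\pm(\xi)=-d\rho_\pm(i\xi)
$$
restrict to a coframe on each $T_s$. The characteristic foliation is
given by $\alpha_++\alpha_-=0$. Constants $c,C>0$ do not depend on $s$.

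A {\it parabolic curve} attached to $T_s$ is a non-constant bounded
holomorphic map $g:\HH\to\C^2$ that is smooth on $\bar\HH\setminus\{0\}$
and satisfies $g(\R^*)\subset T_s$. We call it a {\it half-plane} if it
is smooth on $\bar\HH$ and has bounded derivative. If $g$ is smooth
along an interval $I=[x-r,x+r]$, then the map
$$
g_I(\zeta)=g(x+r\zeta),\qquad \zeta\in\bar{\D^+},
$$
is called a {\it collar} of $g$. Collars are regarded as points of the
separable space $X=C(\bar{\D^+},\C^2)$ with the sup-norm.

\begin{proposition}\label{max}
\begin{itemize}
\item[(i)] A parabolic curve $g$ attached to $T_s$ satisfies
$\rho_\pm\circ g<\pm s$ in $\HH$, and $\alpha_\pm(g')>0$ on $\R^*$.
In particular, $g(\HH)\subset\Omega$.
\item[(ii)] There are a non-contractible simple closed curve
$\sigma\subset T$ and a smooth closed 1-form $\theta$ near $T$ such that
on every $T_s$ with small $s$ we have
$\theta=\beta_+\alpha_++\beta_-\alpha_-$, $0\le\beta_\pm\le C$,
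and $\beta_\pm>0$ along $\sigma$. If the characteristic foliation has
a closed leaf, then we can take it for $\sigma$.
\end{itemize}
\end{proposition}

\proof
(i) The functions $\rho_\pm\circ g\mp s$ are bounded, subharmonic,
not identically zero, and vanish on $\R^*$. We apply the maximum
principle and the Hopf lemma.

(ii) We need a simple closed curve on whose tangent vectors
$\alpha_+\alpha_-<0$. A closed leaf has this property. If there is
none, then a leaf meets some short transversal infinitely many times,
always in the same direction. Among the first $N$ intersection points
take the two closest ones, and close up the arc between them inside a
fixed flow box. For large $N$ the resulting simple curve $\sigma$ is
nearly tangent to the foliation, as required. It is transverse to the
non-vanishing vector field defined by $\alpha_+=\alpha_-=1$, so it does
not bound a disc in $T$.

Let $\phi$ be a defining function of $\sigma$ in $T$. After a change of
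sign, $d\phi$ is a combination of $\alpha_\pm$ with positive
coefficients near $\sigma$. Take $\chi(\phi)d\phi$, where $\chi\ge0$ has
small support and $\chi(0)>0$, and pull it back by a retraction onto
$T$. Q.E.D.
\medskip

From now on $s_0$ is so small that (ii) holds for $s\le s_0$.
We use the usual compactness theory for totally real boundary
conditions (\cite{McSa}, Chapter 4 and Appendix B). Consider uniformly
bounded maps $v_n$ with boundary values in $T_{s_n}$, $s_n\to s$, and
with $\bar\partial v_n$ bounded in $W^{2,4}$. If their derivatives are
locally bounded, then a subsequence converges locally in $C^1$, and a
holomorphic limit is smooth up to the boundary. If the derivatives blow
up, then Brody's rescaling gives a non-constant holomorphic limit with
bounded derivative. By Cauchy's estimate, $|dv_n|$ is at most a constant
divided by the distance to the boundary. Hence this limit is a
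half-plane attached to $T_s$.

The next result is Alexander's theorem \cite{Al1} with two additional
estimates. We go through the proof in order to obtain them.

\begin{proposition}\label{exist}
There is a ball $B\subset\C^2$ such that for every $s\in[0,s_0]$ some
half-plane $f$ attached to $T_s$ satisfies
\begin{equation}\label{bounds}
\int_\R f^*\theta\le C,\qquad
\int_\HH f^*dd^c\Phi\le C\|\Phi\|_{C^2(B)}.
\end{equation}
Here $\Phi$ is any smooth plurisubharmonic function on $\C^2$ that is
pluriharmonic near $T_s$.
\end{proposition}

\proof
Fix $p\in T_s$. Let $\mathcal F$ be the Banach manifold of maps
$u\in W^{3,4}(\D,\C^2)$ such that $u(1)=p$ and $u|_{b\D}$ is a
contractible loop in $T_s$. The map $u\mapsto u_{\bar\zeta}$ from
$\mathcal F$ to $W^{2,4}(\D,\C^2)$ is Fredholm of index $0$, and the
constant $u=p$ is a regular point. By Stokes' formula, a constant vector
of norm greater than $\max_{T_s}|Z|$ is not in the image. Fix an open
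ball $\mathcal B\subset W^{2,4}$ centered at $0$, independent of $s$,
that contains such a vector.

Let $u\in\mathcal F$ and $u_{\bar\zeta}\in\mathcal B$. Then
$\|u_{\bar\zeta}\|_{C^1}\le C$. By the Cauchy-Green formula and the
maximum principle, $u(\bar\D)$ lies in a fixed ball $B$. Since $d^c\Phi$
is closed near $T_s$ and the boundary loop is contractible,
$\int_\D u^*dd^c\Phi=0$. In terms of the Levi form $L\ge0$ of $\Phi$,
this reads
\begin{equation}\label{levi}
\int_\D L(u_\zeta)=\int_\D L(u_{\bar\zeta})\le C\|\Phi\|_{C^2(B)}.
\end{equation}
Next, $\Delta(\rho_\pm\circ u)\ge c|u_\zeta|^2-C|u_\zeta|-C\ge-C$, and
$\rho_\pm\circ u$ is constant on $b\D$. Hence the outer normal
derivative of $\rho_\pm\circ u$ is at least $-C$. Let $\dot u$ be the
tangential derivative on $b\D$. Since $u_{\bar\zeta}$ is bounded, we get
$\alpha_\pm(\dot u)\ge-C$, whence $\theta(\dot u)\ge-C$. But
$\int_{b\D}u^*\theta=0$, so
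\begin{equation}\label{theta}
\int_{b\D}|\theta(\dot u)|\le C.
\end{equation}

If $\mathcal F$ contains a non-constant holomorphic map, then we
parametrize it by $\HH$ and take it for $f$. Otherwise $0$ is a regular
value with exactly one preimage. If our Fredholm map were proper over
$\mathcal B$, then its degree modulo 2 \cite{Sm} would be $1$, and its
image would contain $\mathcal B$. Thus it is not proper. So there is a
sequence $u_n\in\mathcal F$ with no convergent subsequence such that
$(u_n)_{\bar\zeta}$ converges in $\mathcal B$. By the elliptic
estimates, $\sup|du_n|\to\infty$, and rescaling gives a half-plane $f$.
The left-hand sides of (\ref{levi}) and (\ref{theta}) are conformally
invariant, so Fatou's lemma yields (\ref{bounds}). Q.E.D.
\medskip

By an {\it affine map} we mean a map $\zeta\mapsto x+r\zeta$ with
$x\in\R$, $r>0$. Convergence to a parabolic curve means local $C^1$
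convergence on $\bar\HH\setminus\{0\}$.

\begin{proposition}\label{rescale}
Let $v_n$ be parabolic curves attached to $T_{s_n}$, $s_n\to0$. Suppose
$\dist(v_n(\zeta_n),T)\ge\delta>0$ for points $\zeta_n$ in a compact
subset of $\bar\HH\setminus\{0\}$. Then, along a subsequence, there are
affine maps $\tau_n$ such that $v_n\circ\tau_n$ converges to a parabolic
curve attached to $T$. Either $\tau_n={\rm id}$, or $\tau_n$ converges
to a constant in $\R^*$.
\end{proposition}

\proof
If the derivatives of $v_n$ are locally bounded on
$\bar\HH\setminus\{0\}$, then we pass to the limit. The limit takes
values both on $T$ and off $T$, so it is not constant. Otherwise the
derivatives blow up at a point of $\R^*$, and we rescale there. Q.E.D.
\medskip

Let $g$ be a parabolic curve attached to $T$. We call its end $0$ or
$\infty$ {\it removable} if $\dist(g,T)\to0$ at this end. By Chirka's
theorem \cite{Ch}, a holomorphic map of the disc whose cluster set on an
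open boundary arc lies in a compact smooth totally real manifold
extends smoothly to that arc. Hence, if both ends are removable, then
$g$ is a complex disc attached to $T$.

If an end is not removable, then $g(\zeta_n)$ stays away from $T$ for
some $\zeta_n$ tending to this end. We apply Proposition \ref{rescale}
to $v_n(\zeta)=g(|\zeta_n|\zeta)$ and call the result a
{\it limit curve} of $g$. Its collars are limits of collars of $g$ over
intervals tending to the end. A limit curve has positive area, so $g$
has infinite area in this case.

For a half-plane $f$ we put $a(f,R)=\int_{R\D^+}|f'|^2$. We now show
that a limit can be made to avoid any set of boundary points that is
small compared with the area.

\begin{proposition}\label{select}
Let $f_n$ be half-planes attached to $T_{s_n}$, $s_n\to0$. Let
$P_n\subset[-R_n,R_n]$ be finite sets such that
$a(f_n,R_n/4)/(1+\#P_n)\to\infty$. Then, along a subsequence, there are
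affine maps $\tau_n$ such that $f_n\circ\tau_n$ converges to a parabolic
curve attached to $T$. Moreover, for every compact interval
$I\subset\R^*$ we have $\tau_n(I)\subset[-R_n,R_n]\setminus P_n$ for
large $n$.
\end{proposition}

\proof
We can assume $R_n=1$. Write $\zeta=x+iy$ and put
$E_n=\{\zeta\in\frac12\D^+: f_n(\zeta)\notin W\}$. Let $\eta\ge0$ be a
cut-off function supported in $\frac12\D$ and equal to $1$ on
$\frac14\D$. The function $\kappa_{s_n}\circ f_n$ vanishes on $\R$ with
its gradient, so
$$
\int_\HH\eta\,\Delta(\kappa_{s_n}\circ f_n)
=\int_\HH(\kappa_{s_n}\circ f_n)\,\Delta\eta\le C.
$$
Since $\kappa_{s_n}$ is strictly plurisubharmonic on $\bar W$ and
$|f_n'|\le C/y$, we obtain
\begin{equation}\label{far}
a(f_n,1/4)\le C+C\int_{E_n}|f_n'|^2\le C+C\int_{E_n}\frac{dx\,dy}{y^2}.
\end{equation}

For a finite set $P\subset\R$ and $N\ge1$, let $K_N(P)$ consist of the
points $x+iy\in\HH$ for which $P\cap[x-Ny,x+Ny]$ has diameter at least
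$y/N$. We claim that
\begin{equation}\label{magic}
\int_{K_N(P)}\frac{dx\,dy}{y^2}\le C_N\,\#P.
\end{equation}
Enumerate $P$ so that $p_j$ is a point at maximal distance $d_j$ from
$\{p_1,\dots,p_{j-1}\}$, with $d_1=\infty$. For every $r>0$, each point
of $P$ is at distance less than $r$ from some $p_j$ with $d_j\ge r$.
Let $x+iy\in K_N(P)$ and take $r=y/2N$. We find two points $p_i,p_j$,
$i<j$, within $(N+1)y$ of $x$, such that $d_j\ge r$. Therefore
$$
|x-p_j|\le(N+1)y,\qquad y/2N\le d_j\le|p_i-p_j|\le2(N+1)y.
$$
For fixed $j$, these inequalities define a region of hyperbolic area
at most $2(N+1)\log(4N(N+1))$. This proves (\ref{magic}).

The part of $\frac12\D^+$ where $y\ge1/2N$ has hyperbolic area at most
$2N$. By (\ref{far}) and (\ref{magic}), we can choose $N_n\to\infty$ and
points $x_n+iy_n\in E_n\setminus K_{N_n}(P_n)$ with $N_ny_n<1/2$. Put
$v_n(\zeta)=f_n(x_n+y_n\zeta)$. In the new variable, $[-N_n,N_n]$
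corresponds to a part of $[-1,1]$, and the points of $P_n$ in it form a
set of diameter less than $1/N_n$. Along a subsequence, these points
leave every compact subset of $\R\setminus\{q\}$ for some $q\in\R$.
We translate $q$ to $0$. Since $v_n(i)\notin W$, Proposition
\ref{rescale} applies and gives the conclusion. Q.E.D.
\medskip

If two boundaries meet on $T$, then pushing them to different tori
creates an interior intersection. We need a stable form of this fact.

\begin{proposition}\label{cross}
Let $c_1,c_2$ be collars of parabolic curves attached to $T$. Suppose
$c_1(0)=c_2(0)$, but their boundary arcs have different germs at this
point. After interchanging $c_1$ and $c_2$ if necessary, there are
neighborhoods $U_1\ni c_1$, $U_2\ni c_2$ in $X$ and $s_*>0$ with the
following property. For every $0<t\le s_*$ there is $\delta>0$ such that
$$
\{c(\zeta)-\tilde c(\zeta'):\ \zeta,\zeta'\in\D^+\}
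\supset\{Z\in\C^2:|Z|<\delta\}
$$
whenever $c\in U_1$ and $\tilde c\in U_2$ are collars of half-planes
attached to $T_t$ and $T_s$ respectively, and $0\le s\le t/2$.
\end{proposition}

\proof
Near $p=c_1(0)$ choose smooth coordinates $Z=(x_1+iy_1,x_2+iy_2)$
centered at $p$, such that $T=\R^2$ and $\bar\partial Z$ vanishes on $T$
to infinite order. After a real linear change, $dy_1=-d\rho$ and
$dy_2=dh$ at $p$. In these coordinates complex curves satisfy
$$
Z_{\bar\zeta}=A(Z)\bar{Z_\zeta},
$$
where the complex matrix $A$ (see \cite{SuTu}) vanishes to infinite
order on $\R^2$. By Proposition \ref{max}(i), near $0$ we have
$y_1\circ c_j>0$ in $\D^+$, and both collars lie in a wedge
$|y_2|\le Ly_1$.

Let $\chi(y_1,y_2)$ be homogeneous of degree $0$, smooth off the origin,
equal to $1$ on this wedge and to $0$ for $y_1\le0$. The matrix
$(\chi A)(Z)+\bar{(\chi A)(\bar Z)}$ is smooth. It defines an almost
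complex structure $J$ near $0$. Extend $c_j$ by
$c_j(\bar\zeta)=\bar{c_j(\zeta)}$. The extensions are immersed
$J$-complex discs with different germs at $0$. By positivity of
intersections (\cite{McSa}, Appendix E), they have an isolated
intersection at $0$ of index $k\ge1$.

Fix a small $r>0$ and put $Q=r\D^+\times r\D^+$. For small real
$\tau\ne0$, the map
$$
\Psi_\tau(\zeta,\zeta')=c_1(\zeta)-c_2(\zeta')+(0,i\tau)
$$
has degree $k$ at $0$ on $r\D\times r\D$. The coordinate $y_1$ shows
that $\Im\zeta$ and $\Im\zeta'$ have the same sign at a zero of
$\Psi_\tau$. The coordinate $y_2$ shows that they do not both vanish.
Let $d(\tau)$ be the degree of $\Psi_\tau$ on $Q$. Conjugation preserves
the orientation of $\C^2$, so the degree on the product of the lower
half-discs is $d(-\tau)$. Hence $d(\tau)+d(-\tau)=k$. After
interchanging $c_1$ and $c_2$ if necessary, $d(\tau)\ne0$ for small
$\tau>0$.

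Now replace the coordinates $(y_1,y_2)$ by $(-\rho,h)$, interpolating
linearly. Every intermediate system is a chart near $p$. In each of
them the collars map the diameter to $\R^2$, and $r\D^+$ to
$\{y_1>0\}$. So no zero reaches $bQ$, and $d(\tau)$ does not change.

Let $c,\tilde c$ be as in the statement, with $U_1,U_2,s_*$ small.
In the new coordinates, join the pair $(c_1+(0,it),\,c_2+(0,is))$ to
$(c,\tilde c)$ by a linear homotopy. On the faces $|\zeta|=r$ and
$|\zeta'|=r$ of $Q$ the two maps stay apart, because $c_1$ and $c_2$ do.
On the other faces they stay apart because $y_1>0$ in the open
half-discs, while $y_1=0$ and $y_2=t$, respectively $y_2=s$, on the
diameters. Thus $c(\zeta)-\tilde c(\zeta')$ has non-zero degree at $0$
on $Q$. This degree is an intersection number, so it can also be
computed in the linear coordinates of $\C^2$.

It remains to bound $|c-\tilde c|$ from below on $bQ$ in terms of $t$
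only. On the first two faces there is a uniform bound. On the others
we use Proposition \ref{max}(i). For real $\zeta$ we have
$\rho_+(c)=t$ and $\rho_+(\tilde c)\le t/2$. For real $\zeta'$ we have
$\rho_-(\tilde c)\ge-t/2$ and $\rho_-(c)\le-t$. Q.E.D.
\medskip

We end the section with a version of the Poincar\'e-Bendixson theorem.

\begin{proposition}\label{PB}
Let $\gamma:[0,\infty)\to T\setminus\sigma$ be a smooth injective curve
with $\alpha_+(\gamma')\alpha_-(\gamma')>0$. Then its cluster set $K$
at infinity is a point or a Lipschitz Jordan curve.
\end{proposition}

\proof
If $\gamma$ has finite length, then $K$ is a point. Suppose the length
is infinite. The curve is uniformly transverse to the characteristic
foliation. So in a flow box it consists of uniformly Lipschitz graphs,
all crossing the leaves in the same direction. By the Arzel\`a-Ascoli
theorem, each point of $K$ is an interior point of a Lipschitz graph
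contained in $K$. The curve is also uniformly transverse to the levels
of $\phi$ near $\sigma$, and it does not meet $\sigma$. Hence
$K\cap\sigma=\emptyset$.

Let $\ell$ be a short open segment of a leaf in the annulus
$T\setminus\sigma$. The arc of $\gamma$ between two successive
intersections with $\ell$, together with a piece of $\ell$, is a Jordan
curve that separates the annulus. The rest of $\gamma$ cannot meet this
arc, and it crosses $\ell$ in one direction only. Hence the successive
intersections are monotone along $\ell$, and $K$ meets $\ell$ at most
once. Thus $K$ is locally a single Lipschitz graph. Being compact and
connected, it is a Jordan curve. Q.E.D.

\section{Proof of the main theorem}

We assume that no complex disc is attached to $T$ and construct an
annulus. Choose $s_n>0$ decreasing to $0$, and let $f_n$ be the
half-planes attached to $T_{s_n}$ given by Proposition \ref{exist}.
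Put $a_n(R)=a(f_n,R)$.

\paragraph{The areas tend to infinity.}
Each $f_n$ leaves $W$. Otherwise the maximum principle for
$\kappa_{s_n}\circ f_n$ would give $f_n(\HH)\subset T_{s_n}$, which is
impossible. After an affine change of the parameter,
$f_n(i)\notin W$. If a subsequence of the areas $a_n(\infty)$ were
bounded, then Proposition \ref{rescale} would give a parabolic curve of
finite area attached to $T$. Both of its ends would be removable, so it
would be a disc. Hence $a_n(\infty)\to\infty$; infinite values are
allowed.

\paragraph{Currents and densities of collars.}
Fix $n$. Since $a_n(R)=O(R^2)$, there are arbitrarily large $r$ with
$a_n(8r)\le65\,a_n(r)$. Let $l_n(R)$ be the length of the image of the
semicircle of radius $R$. By the length-area inequality, some
$R\in[4r,8r]$ satisfies $l_n(R)^2\le C(a_n(8r)-a_n(4r))$. Whether
$a_n(\infty)$ is finite or not, we obtain radii $R_{n,k}\to\infty$ such
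that
\begin{equation}\label{radii}
a_n(R_{n,k})\le65\,a_n(R_{n,k}/4),\qquad
\lim_{k\to\infty}\frac{l_n(R_{n,k})}{a_n(R_{n,k})}=0.
\end{equation}

Fix a countable base $\mathcal U$ of the topology of $X$. For
$U\in\mathcal U$, let $N_n(U,R)$ be the supremum of the number of
disjoint compact intervals $I\subset[-R,R]$ with $(f_n)_I\in U$. After
passing to a subsequence in $k$, the limits
$$
S_n=\lim_{k\to\infty}\frac{(f_n)_*[R_{n,k}\D^+]}{a_n(R_{n,k})},\qquad
\nu_n(U)=\lim_{k\to\infty}\frac{N_n(U,R_{n,k})}{a_n(R_{n,k})}
\in[0,\infty]
$$
exist for all $U\in\mathcal U$. Here $S_n$ is a positive
$(1,1)$-current. By (\ref{radii}), it is closed outside $T_{s_n}$.

We call $U\in\mathcal U$ {\it negligible} if $\nu_n(U)\to0$ as
$n\to\infty$. Since $a_n(\infty)\to\infty$, this holds if $N_n(U,R)$ is
bounded uniformly in $R$ and in large $n$. We call a parabolic curve
attached to $T$ {\it typical} if none of its collars lies in a
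negligible set. Negligible sets are open, so a limit curve of a typical
curve is typical.

\paragraph{A typical curve exists.}
Let $V_1,V_2,\dots$ be the negligible sets. Choose $j_n\to\infty$ so
slowly that $\sum_{j\le j_n}\nu_n(V_j)\to0$. Then choose
$R_n=R_{n,k}$ with $k$ so large that
$$
a_n(R_n)\to\infty,\qquad
\frac1{a_n(R_n)}\sum_{j\le j_n}N_n(V_j,R_n)\to0.
$$
If a family of compact subintervals of $[-R_n,R_n]$ has at most $N$
pairwise disjoint members, then some set of $N$ points meets all of its
members. This is elementary for finite families and follows by
compactness in general. So there is a set $P_n$ with
$\#P_n=o(a_n(R_n))$ that meets every interval $I\subset[-R_n,R_n]$ such
that $(f_n)_I\in V_j$ for some $j\le j_n$.

By (\ref{radii}), Proposition \ref{select} applies and gives a parabolic
curve $g=\lim f_n\circ\tau_n$. Suppose $g_I\in V_j$ for an interval
$I\subset\R^*$. Then $(f_n)_{\tau_n(I)}\in V_j$ for large $n$, although
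$\tau_n(I)$ does not meet $P_n$. This contradiction shows that $g$ is
typical.

\paragraph{Typical curves avoid $\sigma$.}
Let $c$ be a collar of a parabolic curve attached to $T$, and let
$c(0)\in\sigma$. By Proposition \ref{max}, $\int_{-1}^1c^*\theta>0$.
Since $\theta$ is closed, this integral stays above some $\eta>0$ for
all collars in a neighborhood $U\in\mathcal U$ of $c$. We have
$f_n^*\theta\ge0$ on $\R$, so (\ref{bounds}) gives
$N_n(U,R)\le C/\eta$. Thus $U$ is negligible, and the curve is not
typical.

\paragraph{Typical boundaries do not cross.}
We claim that {\it if two boundary arcs of a typical curve pass through
the same point, then they coincide near this point.} Suppose not, and
take $U_1,U_2,s_*$ from Proposition \ref{cross}. We can assume
$U_1,U_2\in\mathcal U$. It suffices to show that one of them is
negligible.

If $U_1$ is not negligible, then there are $m$ and $\eta>0$ such that
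$t=s_m\le s_*$ and $\nu_m(U_1)>\eta$. We turn $S_m$ into a test function
for (\ref{bounds}). The open set $G=\{\rho_+<t\}$ does not meet $T_t$,
so $S_m$ is closed in $G$. Since $G$ is pseudoconvex and Runge,
$H^2(G,\R)=0$ (\cite{Ho}, Theorem 2.7.11). Hence $S_m=dd^c\varphi$ in
$G$ for a plurisubharmonic function $\varphi$. By Proposition
\ref{max}(i), $S_m$ is supported in $\{\rho_-\le-t\}$, which does not
meet $T$.

Let $\psi\ge0$ be a smooth radial function with integral $1$, supported
in a ball of small radius. We take this radius less than the number
$\delta$ of Proposition \ref{cross}. Then $\varphi*\psi$ is smooth and
plurisubharmonic near $\{\rho_+\le3t/4\}$, and pluriharmonic near $T$.
For a large constant $M$, take the regularized maximum of
$\varphi*\psi$ and $M(\rho_+-t/2)$, and extend it by the second
function. We obtain a smooth plurisubharmonic function $\Phi$ on $\C^2$
such that
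$$
dd^c\Phi=S_m*\psi\quad\mbox{on }\{\rho_+<t/3\}.
$$
For large $n$, the image of $f_n$ lies in $\{\rho_+<t/3\}$, and $\Phi$
is pluriharmonic near $T_{s_n}$. By (\ref{bounds}),
\begin{equation}\label{upper}
\int_\HH f_n^*dd^c\Phi\le C',
\end{equation}
where $C'$ does not depend on $n$.

Let $\tilde c\in U_2$ be a collar of $f_n$, $n$ large, and let
$c\in U_1$ be a collar of $f_m$. Put
$\Psi(\zeta,\zeta')=\tilde c(\zeta')-c(\zeta)$. By the change of
variables formula and Proposition \ref{cross},
$$
\int_{\D^+}\tilde c^{\,*}\big(c_*[\D^+]*\psi\big)
=\int_{\D^+\times\D^+}\psi(\Psi)\,|\det d\Psi|^2
\ge\int_{\C^2}\psi=1,
$$
where $\det$ is the complex determinant. For large $k$, the half-disc
$R_{m,k}\D^+$ contains at least $\eta\,a_m(R_{m,k})$ disjoint half-discs
on which $f_m$ has a collar in $U_1$. The rest of $R_{m,k}\D^+$ makes a
non-negative contribution. Weak convergence of currents implies uniform
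convergence of their convolutions with $\psi$. Therefore
$$
\int_{\D^+}\tilde c^{\,*}dd^c\Phi\ge\eta.
$$
By (\ref{upper}), $N_n(U_2,R)\le C'/\eta$ for all $R$ and all large $n$.
Hence $U_2$ is negligible, and the claim follows.

\paragraph{Closing up the boundary.}
Each end of a typical curve has two boundary rays, one in each component
of $\R^*$. Their images are immersed curves in $T\setminus\sigma$,
oriented by the condition $\alpha_\pm>0$. By the last claim, a ray of
infinite length is either injective or runs periodically along a smooth
simple closed curve. So by Proposition \ref{PB}, the cluster set of
every ray is a point or a Lipschitz Jordan curve.

Since $T$ bounds no disc, every typical curve has a non-removable end.
Let $g_1$ be a limit curve of $g$, and let $g_2$ be a limit curve of
$g_1$. Both are typical. Each of the two boundary lines of $g_1$ is
immersed and lies in the cluster set of a ray of $g$. Hence it lies in
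a Lipschitz Jordan curve. It follows that a ray of $g_1$ of infinite
length cannot be injective. So the cluster set of a ray of $g_1$ is a
point or a smooth simple closed curve traced by this ray. By the claim,
two such curves are disjoint or equal.

Consequently $g_2(\R^*)\subset\Gamma$, where
$\Gamma\subset T\setminus\sigma$ is a union of one or two disjoint
smooth simple closed curves transverse to the characteristic foliation.
By the maximum principle, $g_2(\HH)$ lies in the polynomial hull
$\hat\Gamma$.

We now use two known results. By Stolzenberg's theorem \cite{St}, if
$\Gamma$ is a finite union of smooth curves, then
$\hat\Gamma\setminus\Gamma$ is empty or a one-dimensional analytic
subset of $\C^2\setminus\Gamma$. In our case it lies in $\Omega$. Let
$V$ be its irreducible component containing $g_2(\HH)$. Forstneri\v c's
regularity theorem \cite{Fo2} concerns an analytic curve $V$ in a
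strictly pseudoconvex domain $\Omega$ such that
$\bar V\subset V\cup\Gamma$, where $\Gamma\subset b\Omega$ is a smooth
closed one-dimensional submanifold. It says that near $b\Omega$ the set
$\bar V$ is a smooth surface with boundary, and that its boundary is the
union of the components of $\Gamma$ met by $\bar V$.

Thus the normalization of $\bar V$ is a compact connected bordered
Riemann surface $\Sigma$. The map $f:\Sigma\to\bar V$ is smooth,
holomorphic in the interior, an embedding near $b\Sigma$, and
$f(b\Sigma)\subset\Gamma\subset T$. The curve $g_2$ lifts to a
non-constant holomorphic map into $\Sigma$ that sends $\R^*$ to
$b\Sigma$. By Schwarz reflection, it extends to a holomorphic map from
$\C\setminus\{0\}$ to the double of $\Sigma$. So the double is not
hyperbolic, and $\Sigma$ is a disc or an annulus. The disc is excluded
by our assumption. This proves (i).

The boundary curves of the annulus are transverse to a foliation
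without singular points, so they are not contractible in $T$. They do
not meet $\sigma$, so they are isotopic to it. If there are closed
leaves, then we take one of them for $\sigma$. This gives (ii). Q.E.D.

\end{document}
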